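\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\tW}{\widetilde{\mathcal W}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pv}{\mathrm{p.v.}\!}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{frontmatter}
\title{Stability and convergence of collocation boundary element methods for three-dimensional elasticity on unstructured meshes}
\author{Claude}
\date{Autonomous unpublished manuscript}

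\begin{abstract}
We analyze the two classical collocation boundary element methods for the traction problem of three-dimensional linear elasticity: piecewise constants collocated at centroids, and continuous piecewise linears collocated at vertices. The elastic double layer operator is Cauchy singular, and the available stability theory for collocating such operators on surfaces requires tensor-product grids. We prove stability and optimal-order convergence in $L^2$ on unstructured, possibly graded, triangulations of any smooth closed surface, under an explicit local condition relating the mesh to Poisson's ratio $\nu$. For $\nu\ge1/4$, the centroid scheme converges whenever all angles are at least $30^\circ$, and the vertex scheme converges whenever the edges at each vertex differ in length by a factor of at most $3/2$. The main tool is a bound for point values of Riesz transforms by local parts of their Littlewood--Paley energy. We also prove convergence when the surface is replaced by flat elements. Finally, we show that shape regularity alone does not suffice: for every $\nu\in(-1,1/2)$, the centroid scheme is unstable on some conforming, quasi-uniform, shape-regular family of meshes.
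\end{abstract}
\end{frontmatter}

\section{Introduction}
The boundary element method in solid mechanics goes back to Rizzo \cite{Rizzo} and, in three dimensions, to Cruse. He discretized the Somigliana identity on triangles, first with constant elements collocated at centroids \cite{Cruse69} and then with linear elements collocated at vertices \cite{Cruse74}. Collocation needs one surface integration per matrix entry where the Galerkin method needs two, and it has remained the standard discretization in engineering \cite{Bonnet}. To our knowledge, however, neither scheme has been proved to converge on unstructured meshes, even for a smooth body.

The obstacle is stability. For the Laplace double layer equation on a smooth surface, the integral operator is compact and the theory is classical \cite{Atkinson}. The elastic double layer operator has a Cauchy singular part, so that theory does not apply. On curves, Arnold and Wendland \cite{AW83,AW85} and Saranen and Wendland \cite{SW85} treated strongly elliptic equations by relating collocation to variational methods and by Fourier expansion. In higher dimensions, Schneider \cite{Schneider} and Costabel and McLean \cite{CM} proved stability of spline collocation on uniform grids, and Anttila, H\"am\"al\"ainen and Saranen \cite{AHS} treated nonuniform grids for a class of operators on the torus. These arguments use the product structure of the grid. Maierhofer and Huybrechs \cite{MH} point out the restriction of the higher-dimensional theory to biperiodic settings. One can avoid the difficulty by changing the method, through oversampling \cite{MH} or through a different integral equation \cite{HLR}, but this leaves the classical schemes unexplained.

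Here we analyze those schemes, unmodified, for the traction problem on a smooth closed surface. The singular part of the operator is $\kappa$ times a matrix of Riesz transforms, with $\kappa=(1-2\nu)/(2-2\nu)$. The Galerkin discretization of this matrix has norm at most one on every mesh. We show that its collocation has norm at most $\sqrt\sigma+O(h)$, where $\sigma$ is an explicit local shape parameter. Stability and optimal convergence follow when $\kappa^2\sigma<1$ (Theorems~\ref{thm:stab} and \ref{thm:conv}), with no assumption on mesh structure or quasi-uniformity. For the centroid scheme we also prove that some condition linking $\nu$ to the mesh is necessary (Theorem~\ref{thm:unstable}).

The norm bound is a two-dimensional relative of the weighted Hilbert inequality of Montgomery and Vaughan \cite{MV}. Its proof replaces Fourier series by the Littlewood--Paley identity \cite{Stein}, which can be divided among disjoint discs of arbitrary sizes. The idea of controlling a truncated singular integral by averages of the full one is due to Cotlar; see \cite{MaV} for Riesz transforms. What is needed here is a local version with small constants.

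Section~\ref{sec:model} states the integral equation, and Section~\ref{sec:method} defines the schemes and the mesh conditions. Section~\ref{sec:conv} contains the stability and error analysis, which Section~\ref{sec:flat} extends to flat elements. The unstable meshes are constructed in Section~\ref{sec:example}, and Section~\ref{sec:concl} summarizes the results and their limits. Two computational lemmas are proved in the appendix.

\section{Boundary integral equation of elasticity}\label{sec:model}
Let $\Gamma\subset\R^3$ be a connected closed $C^\infty$ surface. An isotropic body with shear modulus $\mu>0$ and Poisson's ratio $\nu\in(-1,1/2)$ occupies one of the two components $\Omega$ of $\R^3\setminus\Gamma$, and $n$ is the unit normal pointing out of $\Omega$. We write $\|\cdot\|$ for the norm of $L^2(\Gamma)^3$.

\subsection{The traction problem}
With $r=|y-x|$ and $d=(y-x)/r$, the Kelvin kernels are
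\begin{align*}
\mathsf U(x,y)&=\frac{(3-4\nu)I+d\otimes d}{16\pi\mu(1-\nu)r},\\
\mathsf T(x,y)&=\frac{(1-2\nu)(d\otimes n-n\otimes d)-(d\cdot n)\big((1-2\nu)I+3\,d\otimes d\big)}{8\pi(1-\nu)r^2},
\end{align*}
where $n=n(y)$. For a given traction $\mathsf t$, the boundary displacement satisfies
\begin{equation}\label{eq:somigliana}
u+\cK u=F,\qquad \cK u=2\,\pv\int_\Gamma\mathsf T(\cdot,y)u(y)\,dS_y,\qquad F=2\int_\Gamma\mathsf U(\cdot,y)\mathsf t(y)\,dS_y .
\end{equation}
We use the following classical facts \cite{Kupradze,DKV}. If $\Omega$ is unbounded, $I+\cK$ is invertible on $L^2(\Gamma)^3$, and we put $P=0$. If $\Omega$ is bounded, $I+\cK$ is Fredholm of index zero, its kernel is the space of rigid motions, and this space is complementary to its range. In that case let $P$ be the orthogonal projection onto the rigid motions. Then $I+\cK+P$ is invertible, and for balanced tractions it selects the solution of \eqref{eq:somigliana} with $Pu=0$.

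We call an integral operator \emph{weakly singular} if its kernel is continuous for $x\ne y$ and bounded by $C/|x-y|$. Since $d\cdot n=O(r)$, the operator $I+\cK+P$ has the form
\begin{equation}\label{eq:A}
\cA=I+\kappa\cS_\Gamma+\cW,\qquad \kappa=\frac{1-2\nu}{2(1-\nu)}\in\Big(0,\frac34\Big),
\end{equation}
where $\cW$ is weakly singular and $\cS_\Gamma$ is the principal value operator with kernel $(d\otimes n-n\otimes d)/(2\pi r^2)$. From now on, $\cA$ is any operator of the form \eqref{eq:A} that is invertible on $L^2(\Gamma)^3$, and we solve $\cA u=F$. This includes time-harmonic elastodynamics at every frequency where the integral operator is invertible.

\subsection{The flat operator}
Let $R_1,R_2$ be the Riesz transforms on $\R^2$, with kernels $z_j/(2\pi|z|^3)$ and symbols $-i\xi_j/|\xi|$. On a plane with normal $e_3$, the operator $\cS_\Gamma$ becomes
\[
Su=(-R_1u_3,\ -R_2u_3,\ R_1u_1+R_2u_2).
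\]
Its symbol shows that
\begin{equation}\label{eq:flat}
\|Su\|_{L^2}\le\|u\|_{L^2},\qquad (-\Delta)^{1/2}Su=\cD u:=(\partial_1u_3,\ \partial_2u_3,\ -\partial_1u_1-\partial_2u_2).
\end{equation}
Let $w(z,t)$ be the Poisson extension of $f\in L^2(\R^2)^3$ to $t>0$. Plancherel's theorem gives $2\iint t|\nabla w|^2\,dz\,dt=\|f\|_{L^2}^2$. For an open disc $D$, let $B_D^+$ be the upper half-ball with base $D$ and put $\cE_D(f)=2\iint_{B_D^+}t|\nabla w|^2$. For disjoint discs $D_i$ we then have
\begin{equation}\label{eq:LP}
\sum_i\|f\|^2_{L^2(D_i)}\le\|f\|^2_{L^2},\qquad \sum_i\cE_{D_i}(f)\le\|f\|_{L^2}^2 .
\end{equation}

\section{Collocation method}\label{sec:method}
Let $\Gamma_h$ be a conforming mesh of flat triangles $T$ with vertices on $\Gamma$, such that the closest point projection $\varpi:\Gamma_h\to\Gamma$ is a homeomorphism. We use $\varpi$ to identify triangles and functions on the two surfaces. Lengths, angles and areas $|T|$ refer to the flat triangles. The diameter of $T$ is $h_T$, and $h=\max h_T$. All families of meshes are shape regular, that is, their angles are bounded below. Constants $C,c>0$ may depend on this bound, on $\Gamma$ and on $\cA$. We use the standard estimates $\varpi-\mathrm{id}=O(h_T^2)$ and $\nabla_T(\varpi-\mathrm{id})=O(h_T)$ on $T$.

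The trial space $X_h$, the nodes $\hat x_i$ and the weights $m_i$ depend on the degree $k$.
\begin{itemize}
\item For $k=0$, $X_h$ consists of the piecewise constant vector fields. The nodes are the centroids, $\omega_i$ is the triangle containing $\hat x_i$, and $m_i=|\omega_i|$.
\item For $k=1$, $X_h$ consists of the continuous piecewise linear vector fields. The nodes are the vertices, $\omega_i$ is the union of the triangles at $\hat x_i$, and $m_i=|\omega_i|/3$. The shortest edge at $\hat x_i$ has length $\ell_i$.
\end{itemize}
Put $x_i=\varpi(\hat x_i)$ and $h_i=m_i^{1/2}$. The collocation method seeks $u_h\in X_h$ with
\begin{equation}\label{eq:scheme}
\cA u_h(x_i)=F(x_i)\quad\text{for all }i.
\end{equation}

Let $I_h$ be nodal interpolation onto $X_h$. Let $Z_h\supset X_h$ be the space of fields that are Lipschitz on each triangle and, if $k=1$, continuous on $\Gamma$. We write $v^\sharp$ for the function equal to $\|v\|_{L^\infty(T)}$ on $T$, and set
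\[
\|v\|_h^2=\sum_im_i|v(x_i)|^2,\qquad \tn v^2=\sum_T|T|\big(\|v\|^2_{L^\infty(T)}+h_T^2\|\nabla_T v\|^2_{L^\infty(T)}\big).
\]
On $X_h$, the norms $\|\cdot\|$, $\|\cdot\|_h$ and $\tn\cdot$ are uniformly equivalent. Shape regularity and conformity imply
\begin{equation}\label{eq:sep}
ch_i\le h_T\le Ch_i\ \text{ if }x_i\in T,\qquad \dist(x_i,T)\ge c(h_T+h_i)\ \text{ otherwise}.
\end{equation}

We assume one of the following conditions, each of which defines a number $\sigma$.
\begin{itemize}
\item[(a)] $k=0$, and in each triangle the longest edge is at most $a$ times the shortest height. Then $\sigma=54a/(5\pi)$.
\item[(b)] $k=0$, and all angles are at least $30^\circ$. Then $\sigma=225/(8\pi)<9$.
\item[(c)] $k=1$, all angles are at least $30^\circ$, and $|\omega_i|\le b\,\ell_i^2$ for all $i$. Then $\sigma=6b/5$.
\end{itemize}
Our stability criterion is
\begin{equation}\label{eq:crit}
\kappa^2\sigma<1 .
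\end{equation}

\begin{remark}
If all angles are at least $\theta$, then (a) holds with $a=2\cot\theta$. If the edges at each vertex differ in length by a factor of at most $q$, then $|\omega_i|\le(\pi q^2+O(h))\ell_i^2$. For $q=3/2$ the angle bound in (c) is automatic. Hence, for small $h$, \eqref{eq:crit} holds in these cases:
\begin{center}\upshape
\begin{tabular}{lll}
\hline
Scheme&Mesh&Poisson's ratio\\ \hline
centroid&angles $\ge45^\circ$&$\nu\ge1/5$\\
centroid&angles $\ge30^\circ$&$\nu\ge1/4$\\
centroid&angles $\ge11^\circ$&$\nu\ge2/5$\\
vertex&$q=3/2$&$\nu\ge1/4$\\
vertex&$q=2$ and angles $\ge30^\circ$&$\nu\ge1/3$\\ \hline
\end{tabular}
\end{center}
\end{remark}

\section{Convergence analysis of the collocation method}\label{sec:conv}
\subsection{Stability analysis}
\begin{thm}[Stability]\label{thm:stab}
Assume \eqref{eq:crit}. There are $c,h_0>0$ such that
\[
\|\cA v\|_h\ge c\|v\|\qquad\text{for all }v\in X_h\text{ and }h\le h_0 .
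\]
\end{thm}

The proof uses four lemmas. The first bounds a point value of $Su$ by the local quantities in \eqref{eq:LP}; it is proved in Appendix~\ref{app:local}. Define positive constants by $\alpha^2=4/3$, $\beta_0^2=0.155$ and $\beta_1^2=0.3756$. They satisfy
\begin{equation}\label{eq:const}
(\alpha+\beta_0)^2<\frac{12}5,\qquad(\alpha+\beta_1)^2<\frac{25}8 .
\end{equation}

\begin{lemma}\label{lem:local}
Let $u\in L^2(\R^2)^3$ be Lipschitz in an open disc $D$ with centre $z_0$ and radius $r$. Put $f=Su$ and $g=\cD u$. The following estimates hold with an absolute constant $C$.
\begin{itemize}
\item[(i)] If $|p-z_0|\le r/4$, then
\[
|D|^{1/2}|f(p)|\le\alpha\|f\|_{L^2(D)}+\beta\,\cE_D(f)^{1/2}+Cr^2\|g\|_{L^\infty(D)},
\]
where $\beta=\beta_1$. If $p=z_0$, one may take $\beta=\beta_0$.
\item[(ii)] Let $\bar g$ be the average of $g$ over circles about $z_0$. For every $\gamma\in\R^3$,
\begin{align*}
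|D|^{1/2}|f(z_0)|\le{}&\alpha\|f\|_{L^2(D)}+\beta_0\cE_D(f)^{1/2}\\
&+\tfrac12\beta_0\sqrt\pi\,r^2|\gamma|+Cr^2\|\bar g-\gamma\|_{L^\infty(D)} .
\end{align*}
\end{itemize}
\end{lemma}

To use this on $\Gamma$, we cover $\Gamma$ by finitely many isothermal charts $\phi_l$, so that $\nabla\phi_l^T\nabla\phi_l=\lambda_l^2I$ with $\lambda_l>0$. Let $Q_l$ be the orthogonal matrix with columns $\partial_1\phi_l/\lambda_l$, $\partial_2\phi_l/\lambda_l$ and $n\circ\phi_l$. Choose smooth functions $\chi_l$, compactly supported in the charts, with $\sum_l\chi_l^2=1$. Define
\[
E_lv=\lambda_lQ_l^T\,(\chi_lv)\circ\phi_l,\qquad \tS=\sum_lE_l^*SE_l,
\]
where $E_lv$ is extended by zero to $\R^2$. The adjoint is $E_l^*f=\chi_l\,(\lambda_l^{-1}Q_lf)\circ\phi_l^{-1}$.

\begin{lemma}\label{lem:chart}
We have $\sum_l\|E_lv\|_{L^2}^2=\|v\|^2$ and $\|\tS v\|\le\|v\|$. Moreover, $\cA=I+\kappa\tS+\tW$ with $\tW$ weakly singular. This identity holds pointwise wherever the argument is locally Lipschitz.
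\end{lemma}
\begin{proof}
The first two statements follow from $dS=\lambda_l^2\,dz$ and \eqref{eq:flat}. For $x=\phi_l(p)$ and $y=\phi_l(z)$, the kernel of $E_l^*SE_l$ with respect to $dS_y$ is
\[
\frac{\chi_l(x)\chi_l(y)}{\lambda_l(p)\lambda_l(z)}\,Q_l(p)\,\frac{(z-p)\otimes e_3-e_3\otimes(z-p)}{2\pi|z-p|^3}\,Q_l(z)^T .
\]
Since $y-x=\lambda_l(p)Q_l(p)(z-p)+O(|z-p|^2)$, this equals $\chi_l(x)^2$ times the kernel of $\cS_\Gamma$, up to $O(1/|x-y|)$. The same expansion shows that principal values taken in the chart and on $\Gamma$ agree. Now sum over $l$.
\end{proof}

The next lemma is the discrete counterpart of the bound $\|\tS v\|\le\|v\|$.

\begin{lemma}\label{lem:sing}
Under (a), (b) or (c), and for small $h$,
\[
\|\tS v\|_h\le C\tn v\quad(v\in Z_h),\qquad \|\tS v\|_h\le(\sqrt\sigma+Ch)\|v\|_h\quad(v\in X_h).
\]
\end{lemma}
\begin{proof}
Fix a chart and consider the nodes with $\chi_l(x_i)\neq0$. Suppressing $l$, write $p_i=\phi_l^{-1}(x_i)$, $\lambda_i=\lambda_l(p_i)$ and $\psi=\phi_l^{-1}\circ\varpi$. On each $T\subset\omega_i$,
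\begin{equation}\label{eq:psi}
\nabla_T\psi=\lambda_i^{-1}O_T+O(h),
\end{equation}
where $O_T$ is a constant linear isometry from the plane of $T$ to $\R^2$.

\emph{Step 1: discs.} We construct disjoint discs $D_i\subset\psi(\omega_i)$ with
\begin{equation}\label{eq:area}
m_i\le(1+Ch)\Lambda\lambda_i^2|D_i|,
\end{equation}
where $\Lambda=9a/(2\pi)$, $9/\pi$ or $4b/(3\pi)$ in case (a), (b) or (c). In cases (a) and (c), $p_i$ is the centre of $D_i$. In case (b), it lies within a quarter of the radius from the centre.

For $k=0$ we first choose a disc $D_T\subset T=\omega_i$. Scale $T$ so that its shortest height is $1$, and let $L$ be its longest edge. The disc of radius $1/3$ about the centroid lies in $T$, and $|T|/|D_T|=9L/(2\pi)$. This suffices in case (a), and in case (b) if $L\le2$. Otherwise, in case (b), $2<L\le2\sqrt3$. Take the radius
\[
\varrho=\min\Big\{\frac49,\ \frac{L+\sqrt3}{6+3\sqrt3}\Big\}\ge\frac13,
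\]
and move the centre from the centroid by $\varrho-1/3\le\varrho/4$, perpendicularly away from the longest edge. Each other edge meets the longest one at an angle $\theta\in[30^\circ,90^\circ]$. Its signed distance from the new centre is
\[
\frac L3\sin\theta-\Big(\varrho-\frac13\Big)\cos\theta\ge\frac L6-\frac{\sqrt3}2\Big(\varrho-\frac13\Big)\ge\varrho .
\]
Thus $D_T\subset T$. Also $L/(2\varrho^2)\le9$, because $81L/32<9$ and $L/(L+\sqrt3)^2$ decreases for $L\ge2$. Hence $|T|\le\Lambda|D_T|$. By \eqref{eq:psi}, the homeomorphism $\psi$ differs on $T$ from $p_i+\lambda_i^{-1}O_T(\cdot-\hat x_i)$ by $O(hh_T)$. So $\psi(D_T)$ contains the disc $D_i=p_i+(1-Ch)\lambda_i^{-1}O_T(D_T-\hat x_i)$, which has the required properties.

For $k=1$, let $D_i$ have centre $p_i$ and radius $(1-Ch)\ell_i/(2\lambda_i)$. No angle exceeds $120^\circ$, so the edges opposite $\hat x_i$ are at distance at least $\ell_i/2$ from it. Thus $D_i\subset\psi(\omega_i)$ if $C$ is large enough. Discs of nonadjacent vertices are therefore disjoint. For adjacent vertices, disjointness follows from $(\ell_i+\ell_j)/2\le|\hat x_i-\hat x_j|$ and \eqref{eq:psi}. Finally, $m_i\le b\ell_i^2/3$ gives \eqref{eq:area}.

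\emph{Step 2: summation.} Put $f_l=SE_lv$. Since $\sum_l\chi_l^2=1$,
\[
|\tS v(x_i)|^2\le\sum_{l:\,\chi_l(x_i)\ne0}\lambda_i^{-2}|f_l(p_i)|^2 .
\]
Apply Lemma~\ref{lem:local} on each $D_i$, and use Minkowski's inequality in the pair $(l,i)$. By \eqref{eq:area}, \eqref{eq:LP} and $\sum_l\|f_l\|_{L^2}^2\le\|v\|^2$,
\begin{equation}\label{eq:sum}
\|\tS v\|_h\le(1+Ch)\sqrt\Lambda\,\big[(\alpha+\beta)\|v\|+\mathcal R\big].
\end{equation}
Here $\beta=\beta_1$ in case (b) and $\beta=\beta_0$ otherwise, and $\mathcal R$ is the $\ell^2$ norm of the terms of Lemma~\ref{lem:local} that involve $g$ or $\gamma$.

For $v\in Z_h$, part (i) gives $\mathcal R\le C\tn v$, which proves the first assertion. If $k=0$ and $v\in X_h$, then $|\nabla E_lv|\le C|v(x_i)|$ on $D_i$, so $\mathcal R\le Ch\|v\|_h$. Since $\|v\|\le(1+Ch)\|v\|_h$, \eqref{eq:const} proves the second assertion in cases (a) and (b).

\emph{Step 3: linear elements.} Let $k=1$ and $v\in X_h$. Let $J_T$ be the sum of $|v(x_i)-v(x_j)|^2$ over the three edges of $T$. The formula for the element mass matrix gives
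\begin{equation}\label{eq:lump}
\|v\|_h^2=\|v\|^2_{L^2(\Gamma_h)}+\mathcal J^2,\qquad \mathcal J^2=\frac1{12}\sum_T|T|J_T .
\end{equation}
For $T\subset\omega_i$, let $\theta_{iT}$ be its angle at $\hat x_i$. Let $g_T\in\R^3$ be the result of applying $\cD$ to the linear map $N=Q_l(p_i)^T(\nabla_Tv)O_T^{-1}$. By \eqref{eq:psi},
\[
\cD E_lv=\lambda_i^2\chi_l(x_i)g_T+O(h/h_i)\,v^\sharp\quad\text{on }\psi(T).
\]
Moreover, each circle about $p_i$ in $D_i$ meets $\psi(T)$ in a set of angular measure $\theta_{iT}+O(h)$. In particular, $\sum_T\theta_{iT}=2\pi+O(h)$. We apply Lemma~\ref{lem:local}(ii) with
\[
\gamma=\lambda_i^2\chi_l(x_i)\sum_{T\subset\omega_i}\frac{\theta_{iT}}{2\pi}\,g_T .
\]
The terms with $\bar g-\gamma$ then contribute at most $Ch\|v\|_h$ to $\mathcal R$.

To bound $g_T$, let $e$ run over the edge vectors of $O_TT$, and put $G=\sum_ee\otimes e$. Then $N=\sum_e(Ne)\otimes G^{-1}e$. The Cauchy--Schwarz inequality, applied to the third row of $N$ and to $N_{11}+N_{22}$, gives $|g_T|^2\le J_T\tr G^{-1}$. Since $\det G=12|T|^2$ and $\tr G=4|T|\sum_i\cot\theta_{iT}$,
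\[
|g_T|^2\le\frac{J_T}{3|T|}\sum_{i:\,\hat x_i\in T}\cot\theta_{iT}=:\Theta_T .
\]
This bound does not depend on the chart or the vertex. Also $(\ell_i/2)^2\le|T|/(2\sin\theta_{iT})$. Up to a factor $1+Ch$, the sum of the squares of the terms with $|\gamma|$ is therefore at most
\[
\frac{\beta_0^2}8\sum_i\sum_{T\subset\omega_i}\Big(\frac{\ell_i}2\Big)^4\theta_{iT}\Theta_T
\le\beta_0^2\sum_T\frac{|T|J_T}{12}\cdot\frac18\Big(\sum_i\frac{\theta_{iT}}{\sin^2\theta_{iT}}\Big)\Big(\sum_i\cot\theta_{iT}\Big).
\]
Among triangles with angles at least $30^\circ$, both angle sums are largest for $(30^\circ,30^\circ,120^\circ)$. For the first, this holds because $\theta/\sin^2\theta$ is log-convex. For the second, $\cot\theta_1+\cot\theta_2=2\sin\theta_3/(\cos(\theta_1-\theta_2)+\cos\theta_3)$ increases with $|\theta_1-\theta_2|$. The maxima are $20\pi/9$ and $5/\sqrt3$, and one eighth of their product is below $2.52$. Thus $\mathcal R\le\sqrt{2.52}\,\beta_0\mathcal J+Ch\|v\|_h$.

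We insert this in \eqref{eq:sum} and use \eqref{eq:lump} with the Cauchy--Schwarz inequality. The assertion follows from
\[
\frac{4b}{3\pi}\Big(\frac{12}5+2.52\cdot0.155\Big)<\frac{6b}5 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:weak}
For $v\in Z_h$ and $\delta>0$, put $V_\delta(x)=\int_{|x-y|<\delta}v^\sharp(y)|x-y|^{-1}dS_y$. Then
\begin{equation}\label{eq:Vdelta}
\|V_\delta\|_h\le C\min\{\delta+h,1\}\,\tn v .
\end{equation}
If $\cW$ is weakly singular, then $\|\cW v\|_h\le C\tn v$ on $Z_h$, and $\|I_h\cW v-\cW v\|\le o(1)\|v\|$ uniformly on $X_h$ as $h\to0$.
\end{lemma}
\begin{proof}
The integral $\int_T|x-y|^{-1}dS_y$ is comparable to $|T|/(h_T+\dist(x,T))$. For $x\in\omega_i$, \eqref{eq:sep} gives $|x-x_i|\le C(h_T+\dist(x_i,T))$. The value of the integral at $x_i$ is therefore at most $C$ times its value at $x$. Hence $V_\delta(x_i)\le CV_{\delta+Ch}(x)$ for $x\in\omega_i$, and Schur's test proves \eqref{eq:Vdelta}. Taking $\delta$ large gives the bound for $\|\cW v\|_h$.

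For the last claim, split the kernel into a continuous part and a part supported in $|x-y|<\delta$. The second part contributes at most $C(\delta+h)\|v\|$. The first contributes $o(1)\|v\|$ by uniform continuity. Let $h\to0$ and then $\delta\to0$.
\end{proof}

The remaining step is the usual compact perturbation argument for projection methods \cite{PS}.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The operator $\cB=I+\kappa\tS$ is invertible on $L^2$ by Lemma~\ref{lem:chart}. Let $\cB_h=I_h\cB|_{X_h}$. Lemma~\ref{lem:sing} gives
\[
\|\cB_hv\|_h\ge(1-\kappa\sqrt\sigma-Ch)\|v\|_h .
\]
So, with $\Pi_h$ the $L^2$ projection onto $X_h$, the operators $G_h=\cB_h^{-1}\Pi_h$ are uniformly bounded for small $h$. If $\varphi$ is smooth, then $\cB\varphi$ is continuous and $\tn{\varphi-I_h\varphi}\to0$. By Lemma~\ref{lem:sing},
\[
G_h\cB\varphi-I_h\varphi=\cB_h^{-1}\big[(\Pi_h-I_h)\cB\varphi+I_h\cB(\varphi-I_h\varphi)\big]\to0 .
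\]
By density, $G_h\to\cB^{-1}$ strongly. Since $\tW$ is compact, $(G_h-\cB^{-1})\tW\to0$ in norm. For $v\in X_h$ we have
\[
\cB_h^{-1}I_h\cA v=\cB^{-1}\cA v+(G_h-\cB^{-1})\tW v+G_h(I_h\tW-\tW)v .
\]
The first term on the right has norm at least $c\|v\|$. The second is $o(1)\|v\|$, and so is the third by Lemma~\ref{lem:weak}. The left side has norm at most $C\|\cA v\|_h$.
\end{proof}

\subsection{Consistency analysis and convergence}
Lemmas~\ref{lem:chart}--\ref{lem:weak} give the consistency estimate
\begin{equation}\label{eq:cons}
\|\cA(\varphi-I_h\varphi)\|_h\le C\tn{\varphi-I_h\varphi}\qquad\text{for Lipschitz }\varphi .
\end{equation}

\begin{thm}[Convergence]\label{thm:conv}
Assume \eqref{eq:crit}, let $F$ be continuous, and let $u=\cA^{-1}F$. For $h\le h_0$ the scheme \eqref{eq:scheme} has a unique solution, and $\|u-u_h\|\to0$. If $u\in C^{k+1}(\Gamma)^3$, then
\[
\|u-u_h\|\le C\Big(\sum_T|T|\,h_T^{2k+2}\|u\|^2_{C^{k+1}(T)}\Big)^{1/2}\le Ch^{k+1}\|u\|_{C^{k+1}(\Gamma)} .
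\]
\end{thm}
\begin{proof}
The system is square, so Theorem~\ref{thm:stab} gives unique solvability. For Lipschitz $\varphi$, Theorem~\ref{thm:stab} and \eqref{eq:cons} yield
\[
\|u_h-I_h\varphi\|\le C\|F-\cA\varphi\|_h+C\tn{\varphi-I_h\varphi}.
\]
The choice $\varphi=u$ and Taylor's theorem give the error estimate. In general, take $\varphi$ smooth. Then $F-\cA\varphi$ is continuous, so its discrete norm tends to its $L^2$ norm. Hence $\limsup\|u_h-u\|\le C\|u-\varphi\|$, which is arbitrarily small.
\end{proof}

\section{Convergence analysis on flat elements}\label{sec:flat}
In \cite{Cruse69,Cruse74} the integrals are taken over $\Gamma_h$. We now treat this version for $\cA=I+\cK+P$. Applying the Somigliana identity to translations gives the regularized form \cite{Bonnet}
\begin{equation}\label{eq:reg}
\cA v(x)=c_\Omega v(x)+2\int_\Gamma\mathsf T(x,y)\big(v(y)-v(x)\big)dS_y+Pv(x),
\end{equation}
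where $c_\Omega=0$ for bounded and $c_\Omega=2$ for unbounded $\Omega$. On a polyhedron, this form also produces the correct free term at the vertices. Define $\cA_hv(x_i)$ by \eqref{eq:reg} with $x=\hat x_i$, using $\Gamma_h$ and its normal in the integral and in the definition of $P$. Define $F_h(x_i)$ from \eqref{eq:somigliana} in the same way.

\begin{thm}\label{thm:flat}
Assume \eqref{eq:crit}, and let $\mathsf t$ be smooth. For small $h$ we have $\|\cA_hv\|_h\ge c\|v\|$ on $X_h$. The solution $u_h\in X_h$ of the equations $\cA_hu_h(x_i)=F_h(x_i)$ satisfies $\|u-u_h\|=O(h)$.
\end{thm}
\begin{proof}
Let $\hat y\in T$, $y=\varpi(\hat y)$ and $s=|y-x_i|$. By \eqref{eq:sep} and the estimates for $\varpi$,
\[
|(y-x_i)-(\hat y-\hat x_i)|\le C(h_T+h_i)s .
\]
The normals and area elements differ by $O(h_T)$. Hence the two traction kernels, including area elements, differ by at most $C(h_T+h_i)s^{-2}$. The two displacement kernels differ by at most $Ch/s$, so $\|F-F_h\|_h=O(h)$. The change in $Pv$ is at most $Ch\|v\|$.

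Let $v\in X_h$. If $x_i\notin T$, then $h_T+h_i\le C\min\{h,s\}$. If $x_i\in T$, then $|v(y)-v(x_i)|\le Csv^\sharp(y)/h_T$. Therefore
\[
|(\cA_h-\cA)v(x_i)|\le C\int_\Gamma\frac{\min\{h,s\}}{s^2}\big(v^\sharp(y)+|v(x_i)|\big)dS_y+Ch\|v\| .
\]
The part of the integral containing $v^\sharp$ equals $\int_h^\infty h\delta^{-2}V_\delta(x_i)\,d\delta$. By \eqref{eq:Vdelta}, we obtain $\|(\cA_h-\cA)v\|_h\le Ch|\log h|\,\|v\|$, and stability follows from Theorem~\ref{thm:stab}.

The solution $u$ is smooth by elliptic regularity, and $|I_hu(y)-I_hu(x_i)|=O(s)$. Thus $\|(\cA_h-\cA)I_hu\|_h=O(h)$. With \eqref{eq:cons}, this gives $\|\cA_hI_hu-F_h\|_h=O(h)$, and the error bound follows.
\end{proof}

\section{An unstable example}\label{sec:example}
Every shape-regular family satisfies (a), so the centroid scheme converges on it when $\nu$ is close enough to $1/2$. We now show that no $\nu<1/2$ works for all such families.

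\begin{thm}[Instability]\label{thm:unstable}
Let $k=0$ and $\nu\in(-1,1/2)$, and suppose that $\Gamma$ contains an open piece of a plane. There are a conforming, quasi-uniform, shape-regular sequence of meshes with $h\to0$ and fields $v_h\in X_h$ such that
\[
\|v_h\|\ge c,\qquad\max_i|\cA v_h(x_i)|\to0 .
\]
Consequently, either \eqref{eq:scheme} is singular for infinitely many of these meshes, or $\|u_h\|$ is unbounded for some continuous $F$.
\end{thm}

We need Riesz transforms of periodic functions. Let $u=\operatorname{div}\Phi$ on $\R^2$, with $u$ and $\Phi$ bounded and $u$ Lipschitz near $p$. Let $K(z)=(p-z)_j/(2\pi|p-z|^3)$, and let $\eta$ be a smooth cutoff equal to $1$ near $p$. We define
\begin{equation}\label{eq:per}
R_ju(p)=\pv\int\eta Ku\,dz-\int\nabla\big((1-\eta)K\big)\cdot\Phi\,dz .
\end{equation}
Integration by parts shows that this is the limit of $R_j(\zeta(\cdot/N)u)(p)$ as $N\to\infty$, for any smooth cutoff $\zeta$ equal to $1$ near $0$. In particular, it does not depend on $\eta$ or $\Phi$. The definition applies to bounded periodic functions of mean zero. The next lemma is proved in Appendix~\ref{app:periodic}.

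\begin{lemma}\label{lem:periodic}
Let $0<\kappa<3/4$. There are a conforming periodic triangulation of $\R^2$ and a nonzero, periodic, piecewise constant field $U$ of mean zero such that $U+\kappa SU=0$ at every centroid.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:unstable}]
Choose a closed square $\Sigma$ inside the flat piece, and coordinates there with $n=e_3$. Cover a neighbourhood of $\Sigma$ by the triangulation of Lemma~\ref{lem:periodic}, scaled by a factor comparable to $h$. Complete it in the usual way to a quasi-uniform, shape-regular mesh of $\Gamma$. Let $U_h$ be the rescaled field. Then $U_h=\operatorname{div}\Phi_h$ with $|\Phi_h|\le Ch$.

Fix a smooth function $\zeta\not\equiv0$ supported in the interior of $\Sigma$, and put $v_h=(I_h\zeta)U_h$. Then $\|v_h\|\ge c$, and $v_h\to0$ weak-$*$ in $L^\infty$. The rows of the kernel of $\cW$ form a compact subset of $L^1(\Gamma)$, so $\cW v_h\to0$ uniformly. For the same reason, $\cS_\Gamma v_h\to0$ uniformly outside $\Sigma$, where $v_h=0$.

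At a centroid $p\in\Sigma$, Lemma~\ref{lem:periodic} gives
\[
(v_h+\kappa\cS_\Gamma v_h)(p)=\kappa\,S\big[(I_h\zeta-\zeta(p))U_h\big](p).
\]
The function in brackets vanishes within distance $ch$ of $p$, so we may cut off the kernel smoothly at that scale. Replacing $I_h\zeta$ by $\zeta$ then costs $O(h|\log h|)$. An integration by parts bounds what remains by
\[
Ch\int_{|z-p|>ch}\min\{|z-p|^{-2},|z-p|^{-3}\}\,dz=O(h|\log h|).
\]
This proves the first assertion. The nodal values of $\cA v_h$ extend to a continuous field with the same maximum norm. Hence the solution operators $C(\Gamma)^3\to L^2(\Gamma)^3$, if they exist, are not uniformly bounded. The Banach--Steinhaus theorem completes the proof.
\end{proof}

\section{Conclusion}\label{sec:concl}
We have proved that centroid and vertex collocation for the traction problem of three-dimensional elasticity are stable and converge at the optimal order on unstructured meshes of smooth surfaces. The criterion $\kappa^2\sigma<1$ can be checked locally and allows graded meshes. Stability persists on flat elements, where we obtained first-order convergence. For the centroid scheme, the unrestricted statement for shape-regular meshes is false at every Poisson's ratio.

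The criterion is sufficient, and we do not claim that it is sharp: the triangles in our counterexample are very thin. We do not know whether the vertex scheme can be unstable. The analysis does not cover bodies with edges, or mixed boundary conditions, which bring in an equation of the first kind.

\appendix
\gdef\thesection{\Alph{section}}
\section{Proofs of the computational lemmas}

\subsection{Proof of Lemma~\ref{lem:local}}\label{app:local}
On the upper unit hemisphere, we use the height $s\in(0,1)$ and the azimuth $\varphi$. We write $\langle\cdot\rangle$ for the mean with respect to $ds\,d\varphi/(2\pi)$, and $\nabla_S$ for the spherical gradient.

\begin{lemma}\label{lem:poincare}
Let $v$ be smooth on the sphere, and let $v_0(s)$ be its azimuthal average. Then
\[
\langle s|\nabla_Sv|^2\rangle\ge\tfrac{14}5\big\langle|v_0-\langle v\rangle|^2\big\rangle+\big\langle|v-v_0|^2\big\rangle .
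\]
\end{lemma}
\begin{proof}
The Fourier modes $v_m(s)e^{im\varphi}$ decouple. For $m\ne0$ we have $v_m(1)=0$, and so
\[
\int_0^1s\Big((1-s^2)|v_m'|^2+\frac{m^2|v_m|^2}{1-s^2}\Big)ds\ge-|m|\int_0^1s\,(|v_m|^2)'\,ds=|m|\int_0^1|v_m|^2ds .
\]
The variance of $v_0$ is $\iint\mathcal G(s,s')v_0'(s)v_0'(s')\,ds\,ds'$, where $\mathcal G=\min\{s,s'\}-ss'\ge0$ is the Dirichlet Green function of $(0,1)$. Put
\[
y=s(1-s)(10-4s+s^2),\qquad q=-y''=28-30s+12s^2>0 .
\]
Since $\mathcal Gq=y$, Schur's test bounds the variance by $\int_0^1(y/q)|v_0'|^2ds$. Finally, $y/q\le\frac5{14}s(1-s^2)$, because
\[
(1+s)q-\tfrac{14}5(10-4s+s^2)=\tfrac25s(23-52s+30s^2)\ge0 .\qedhere
\]
\end{proof}

Let $D$ be the unit disc, and let $\rho(z)=\frac2\pi(1-|z|^2)$. Then $\int_D\rho=1$ and $\sqrt\pi\,\|\rho\|_{L^2(D)}=\alpha$. For a function $W$ on $B_D^+$, define the seminorm
\[
[W]^2=4\pi\int_0^1\varrho\,\big\langle s|\nabla_SW(\varrho\,\cdot)|^2\big\rangle d\varrho\le2\iint_{B_D^+}t|\nabla W|^2 .
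\]

\begin{lemma}\label{lem:ball}
Let $W$ be harmonic in the unit ball and even in $t$, with $W(\cdot,0)\in L^2(D)$. For $|p|\le1/4$,
\[
\sqrt\pi\,\Big|W(p,0)-\int_D\rho\,W(\cdot,0)\Big|\le\beta_1[W].
\]
For $p=0$, the constant $\beta_1$ may be replaced by $\beta_0$.
\end{lemma}
\begin{proof}
By dilating and passing to the limit, we may assume that $W$ is harmonic near the closed ball. Write $W=\sum_n\varrho^n(a_nP_n(s)+Y_n)$. Here $P_n$ is the Legendre polynomial, $a_n=0$ for odd $n$, and $Y_n$ is a spherical harmonic of degree $n$ with zero azimuthal average. All terms are even in $t$, so they are orthogonal on the hemisphere. Lemma~\ref{lem:poincare} gives
\[
[W]^2\ge2\pi\sum_{n\ge1}\frac1{n+1}\Big(\frac{14}5\,\frac{a_n^2}{2n+1}+\langle Y_n^2\rangle\Big).
\]
Put $\mu_j=\int_D\rho|z|^{2j}=2/((j+1)(j+2))$. The difference to be estimated is
\[
\sum_{j\ge1}a_{2j}P_{2j}(0)(|p|^{2j}-\mu_j)+\sum_{n\ge1}|p|^nY_n(p/|p|).
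\]
We have $0\le|p|^{2j}\le\mu_j$ and $|Y_n|^2\le(2n+1)\langle Y_n^2\rangle$. By the Cauchy--Schwarz inequality, the estimate holds with squared constant
\[
\frac5{28}\sum_{j\ge1}(2j+1)(4j+1)P_{2j}(0)^2\mu_j^2+\frac12\sum_{n\ge1}(n+1)(2n+1)|p|^{2n}.
\]
The sequence $(4j+1)P_{2j}(0)^2$ increases, since $(4j+5)(2j+1)^2-(4j+1)(2j+2)^2=1$. Its limit is $4/\pi$ by Wallis' formula. The first sum is therefore at most
\[
\frac{20}{7\pi}\sum_{j\ge1}\frac{2j+1}{(j+1)^2(j+2)^2}=\frac{20}{7\pi}\Big(\frac{27}4-\frac{2\pi^2}3\Big)<0.155 .
\]
The second sum vanishes for $p=0$. Since $\sum_{n\ge0}(n+1)(2n+1)x^n=(1+3x)/(1-x)^3$, it is at most $\frac12(\frac{4864}{3375}-1)<0.2206$ for $|p|\le1/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
By scaling, let $D$ be the unit disc. Lemma~\ref{lem:ball} extends to vector fields by summing squares. It gives
\begin{equation}\label{eq:W}
\sqrt\pi\,|W(p,0)|\le\alpha\|W(\cdot,0)\|_{L^2(D)}+\beta[W].
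\end{equation}
The function $f$ is continuous in $D$, so its Poisson extension $w$ is continuous up to $D$. By \eqref{eq:flat}, $-\partial_tw(\cdot,t)\to g$ in distributions as $t\to0$. For bounded $q$ on $D$, define
\[
\mathcal Vq(z,t)=\frac1{2\pi}\int_D\frac{q(z')\,dz'}{(|z-z'|^2+t^2)^{1/2}} .
\]
This function is continuous, is harmonic for $t>0$, and satisfies $-\partial_t\mathcal Vq\to q$ on $D$. Also $|\mathcal Vq|\le C\|q\|_\infty$, and $[\mathcal Vq]^2\le2\iint_{t>0}|\nabla\mathcal Vq|^2=2\int_Dq\cdot\mathcal Vq\le C\|q\|_\infty^2$.

The function $W=w-\mathcal Vg$ has zero normal derivative on $D$. Its even reflection is thus weakly harmonic in the ball, hence harmonic. Now \eqref{eq:W} and $[w]^2\le\cE_D(f)$ prove (i).

For (ii), let $\bar w$ be the componentwise azimuthal average of $w$. It has value $f(0)$ at the origin and Neumann data $\bar g$. Averaging increases neither $[\,\cdot\,]$ nor the $L^2(D)$ norm. Apply \eqref{eq:W} to $W=\bar w+\gamma t-\mathcal V(\bar g-\gamma)$, and note that $\gamma t$ vanishes on $D$ and $[t]^2=\pi/4$.
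\end{proof}

\subsection{Proof of Lemma~\ref{lem:periodic}}\label{app:periodic}
\emph{Step 1: the mesh.} We use coordinates $(x,y)$ in the plane. Let $\theta,\delta,\varepsilon>0$ be small, and put $o=1/3+\delta$. Place vertices at $x\in\Z$ on the lines $y=0$ and $y=\theta$, and at $x\in\Z+o$ on the lines $y=1$ and $y=1+\theta$. Repeat with period $2$ in $y$, and join consecutive vertices on each line.

The \emph{thin} layers, of height $\theta$, are cut into rectangles by vertical edges. Each rectangle is cut by its rising diagonal. In the \emph{thick} layers, join each vertex $x=j\in\Z$ to the vertices $x=j+o$ and $x=j+o-1$ on the opposite side. Finally, stretch the $x$ direction by $1/\varepsilon$. We describe points by their coordinates before stretching.

Let $Y$ be the space of real piecewise constant functions with
\[
u(x+1,y)=-u(x,y),\qquad u(x,y+2)=u(x,y).
\]
It has dimension $8$, and its elements have mean zero. Define $M_j:Y\to Y$ by evaluating $R_ju$ at the centroids of the stretched mesh. The point reflection $(x,y)\mapsto(o-x,1+\theta-y)$ preserves the mesh and anticommutes with $M_j$. Let $Y_+$ be the subspace of even functions, of dimension $4$, and put
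\[
\Delta=\det\big(I+\kappa^2(M_1^2+M_2^2)\big)\big|_{Y_+}.
\]
If $\Delta=0$ and $u$ is a null vector, then $U=(\kappa M_1u,\kappa M_2u,u)$ proves the lemma. By \eqref{eq:per}, $\Delta$ is continuous in $\delta>0$. It therefore suffices to show that $\Delta$ changes sign.

\emph{Step 2: the limit $\varepsilon\to0$.} Let $H$ be the Hilbert transform, with kernel $1/(\pi x)$, and let $\bar u(x)=\frac12\int_0^2u\,dy$. At each centroid $(x_c,y_c)$, we claim that
\begin{equation}\label{eq:limit}
M_1u\to H\bar u(x_c),\qquad M_2u\to H[u(x_c,\cdot)](y_c).
\end{equation}
For a periodic function of one coordinate, the corresponding Riesz transform is $H$ and the other vanishes. This deals with $\bar u$. The remainder $\tilde u=u-\bar u$ has a bounded primitive in $y$. In the stretched variable $X$, it reads $\tilde u(x_c+\varepsilon X,y)$. Since $x_c\notin\Z\cup(\Z+o)$, this function is uniformly Lipschitz near $(0,y_c)$. It converges boundedly and almost everywhere to $\tilde u(x_c,y)$, and the primitives converge likewise. Dominated convergence in \eqref{eq:per} proves \eqref{eq:limit}. In Steps 3 and 4, $M_j$ and $\Delta$ denote these limits.

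\emph{Step 3: the thin layers.} Fix $\tau>0$, put $\delta=e^{-2\pi\tau/\theta}$, and let $\theta\to0$. The abscissae of the thick centroids tend to $4/9$ and $8/9$ modulo $1$, so they stay away from the jumps of $\bar u$. By \eqref{eq:limit}, thin triangles contribute $O(\theta)$ at thick centroids. Thick triangles contribute $O(|\log\theta|)$ at thin centroids. Multiplying the thin coordinates by $\theta^{1/2}$ leaves $\Delta$ unchanged and makes both off-diagonal blocks tend to zero. It remains to find the limits of the diagonal blocks.

Let $a_\pm$ be the values of $u$ to the right and left of the vertical edge at $x=0$. Let $b_\pm$ be the values at the vertical edge at $x=o$. The corresponding centroids have abscissae $\pm1/3$ and $o\pm1/3$. The function $\bar u$ jumps by $\theta(a_+-a_-)/2$ at $0$ and by $\theta(b_+-b_-)/2$ at $o$. A unit jump contributes $\pi^{-1}\log\delta+O(1)$ to the Hilbert transform at distance $\delta$. The thin block of $M_1$ therefore tends to
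\[
(a_+,a_-,b_+,b_-)\mapsto\big(-\tau(b_+-b_-),\ 0,\ 0,\ -\tau(a_+-a_-)\big).
\]
Even functions satisfy $b_\mp=a_\pm$. On them, the square of this map has eigenvalues $-\tau^2$ and $0$.

The vertical line through a thin centroid meets its triangle in a segment of length $2\theta/3$ centred at that point. It meets the other triangle of the same rectangle in an adjacent segment of length $\theta/3$. The first segment contributes zero to $M_2$. The coefficient of the second tends to $\pm\ell$, where $\ell=(\log2)/\pi$, with opposite signs for the two triangles of the rectangle. Other thin layers contribute $O(\theta)$. So the square of the thin block of $M_2$ tends to $-\ell^2I$, and the thin factor of $\Delta$ tends to
\begin{equation}\label{eq:thin}
(1-\kappa^2\ell^2)(1-\kappa^2\ell^2-\kappa^2\tau^2).
\end{equation}

\emph{Step 4: the thick layers.} The thick blocks converge to $4\times4$ matrices $N_1,N_2$, given by \eqref{eq:limit} with $\theta=\delta=0$. We bound their maximum row sums. By symmetry, it is enough to consider the centroid $(4/9,1/3)$.

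The vertical line through this point crosses edges at $y=0,\frac56,1,\frac76,2$. The transform of the $2$-periodic indicator function of $(y_1,y_2)$ is $\pi^{-1}\log|\sin(\pi(y-y_1)/2)/\sin(\pi(y-y_2)/2)|$. At $y=1/3$, the five sines have moduli $\sin30^\circ$, $\sin45^\circ$, $\sin60^\circ$, $\sin75^\circ$ and $\sin30^\circ$. Hence $\|N_2\|_\infty\le(2\log2)/\pi$.

Let $h_1$ and $h_2$ be the antiperiodic extensions of the unit hat functions with nodes $(0,\frac13,1)$ and $(\frac13,1,\frac43)$. Then $\|N_1\|_\infty=|Hh_1(\frac49)|+|Hh_2(\frac49)|$. On $[0,1)$, the measure $h_1''$ has masses $\frac32$ and $-\frac92$ at $0$ and $\frac13$, and $h_2''$ has masses $\frac92$ and $-\frac32$. Put $\Psi(x)=\sum_{m=1,3,\dots}m^{-2}\sin(\pi mx)$, $\xi=\Psi(\frac49)$ and $\xi'=\Psi(\frac19)$. Fourier expansion gives
\[
\|N_1\|_\infty=\frac3{\pi^2}\big(|\xi-3\xi'|+|3\xi-\xi'|\big).
\]
Since $\Psi'(x)=\frac\pi2\log\cot(\pi x/2)$, we have $0\le\Psi\le\Psi(\frac12)<1$ on $[0,\frac12]$. The expression in parentheses is convex in $(\xi,\xi')$ and is at most $4$ at the corners of $[0,1]^2$. Thus $\|N_1\|_\infty\le12/\pi^2$, and
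\[
\kappa^2\|N_1^2+N_2^2\|_\infty\le\frac9{16}\Big(\frac{144}{\pi^4}+\frac{4\log^22}{\pi^2}\Big)<0.95 .
\]
The thick factor of $\Delta$ therefore has a positive limit.

\emph{Step 5: the sign change.} The expression \eqref{eq:thin} is positive for $\tau=1$ and negative for $\tau=1/\kappa$. Choose $\theta$ so small that the limiting determinant of Step 2 has these signs at the two corresponding values of $\delta$. Then choose $\varepsilon>0$ so small that the actual determinant has the same signs. It vanishes at an intermediate $\delta>0$, which proves the lemma.\qed

\begin{thebibliography}{99}
\bibitem{AHS} J. Anttila, J. H\"am\"al\"ainen, J. Saranen, On the linear spline collocation for pseudodifferential equations on the torus, Proc. Estonian Acad. Sci. Phys. Math. 53 (2004) 139--147.
\bibitem{AW83} D.N. Arnold, W.L. Wendland, On the asymptotic convergence of collocation methods, Math. Comp. 41 (1983) 349--381.
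\bibitem{AW85} D.N. Arnold, W.L. Wendland, The convergence of spline collocation for strongly elliptic equations on curves, Numer. Math. 47 (1985) 317--341.
\bibitem{Atkinson} K.E. Atkinson, The Numerical Solution of Integral Equations of the Second Kind, Cambridge University Press, 1997.
\bibitem{Bonnet} M. Bonnet, Boundary Integral Equation Methods for Solids and Fluids, Wiley, 1999.
\bibitem{CM} M. Costabel, W. McLean, Spline collocation for strongly elliptic equations on the torus, Numer. Math. 62 (1992) 511--538.
\bibitem{Cruse69} T.A. Cruse, Numerical solutions in three dimensional elastostatics, Int. J. Solids Struct. 5 (1969) 1259--1274.
\bibitem{Cruse74} T.A. Cruse, An improved boundary-integral equation method for three dimensional elastic stress analysis, Comput. Struct. 4 (1974) 741--754.
\bibitem{DKV} B.E.J. Dahlberg, C.E. Kenig, G.C. Verchota, Boundary value problems for the systems of elastostatics in Lipschitz domains, Duke Math. J. 57 (1988) 795--818.
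\bibitem{HLR} J.G. Hoskins, A.E. Lindsay, M. Rachh, String kernel representations in elastostatics, arXiv:2605.24827 (2026).
\bibitem{Kupradze} V.D. Kupradze, T.G. Gegelia, M.O. Basheleishvili, T.V. Burchuladze, Three-Dimensional Problems of the Mathematical Theory of Elasticity and Thermoelasticity, North-Holland, 1979.
\bibitem{MH} G. Maierhofer, D. Huybrechs, Convergence analysis of oversampled collocation boundary element methods in 2D, arXiv:2103.17212 (2021).
\bibitem{MaV} J. Mateu, J. Verdera, $L^p$ and weak $L^1$ estimates for the maximal Riesz transform and the maximal Beurling transform, Math. Res. Lett. 13 (2006) 957--966.
\bibitem{MV} H.L. Montgomery, R.C. Vaughan, Hilbert's inequality, J. London Math. Soc. (2) 8 (1974) 73--82.
\bibitem{PS} S. Pr\"ossdorf, B. Silbermann, Numerical Analysis for Integral and Related Operator Equations, Birkh\"auser, 1991.
\bibitem{Rizzo} F.J. Rizzo, An integral equation approach to boundary value problems of classical elastostatics, Quart. Appl. Math. 25 (1967) 83--95.
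\bibitem{SW85} J. Saranen, W.L. Wendland, On the asymptotic convergence of collocation methods with spline functions of even degree, Math. Comp. 45 (1985) 91--108.
\bibitem{Schneider} R. Schneider, Stability of a spline collocation method for strongly elliptic multidimensional singular integral equations, Numer. Math. 58 (1991) 855--873.
\bibitem{Stein} E.M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton University Press, 1970.
\end{thebibliography}
\end{document}
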